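\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\Ln{\mathcal L^n}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\T{\mathcal T}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\id{\operatorname{id}}
\def\sgn{\operatorname{sgn}}
\def\step#1#2{\par\medskip\noindent{\bf Step #1. #2.} }

\title[Sobolev homeomorphisms with negative Jacobian]
{A short construction of sense preserving Sobolev homeomorphisms with negative Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

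\begin{abstract}
For $n\geq 4$ and $1\leq p<[n/2]$ we give a short construction of a $W^{1,p}$ homeomorphism of $[-1,1]^n$ which fixes the boundary, satisfies the Lusin $(N)$ and $(N^{-1})$ conditions and has negative Jacobian a.e. The case $n=4$, $p<\frac32$ is a theorem of Campbell, D'Onofrio and Hencl.
\end{abstract}

\maketitle

\section{Introduction}

The orientation of a diffeomorphism can be read off from the sign of its Jacobian. Haj{\l}asz asked in 2001 how much of this survives for weakly differentiable homeomorphisms (see \cite{GH,CDH}). Two forms of his question concern us here.

\begin{ques}\label{question}
Let $Q=[-1,1]^n$ and let $f\in W^{1,p}(Q,\rn)$ be a homeomorphism.
\begin{enumerate}
\item[a)] Can both $\{J_f>0\}$ and $\{J_f<0\}$ have positive measure?
\item[b)] Can we have $J_f<0$ a.e. when $f=\id$ on $\partial Q$?
\end{enumerate}
\end{ques}

The answer matters in Nonlinear Elasticity, where the condition $J_f>0$ a.e. is meant to express that the body is not turned inside out. It also bears on the Ball--Evans problem of approximating Sobolev homeomorphisms by diffeomorphisms. We refer to the survey \cite{H} for both topics.

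Part a) is settled except for one exponent. Hencl and Mal\'y \cite{HM} proved that the Jacobian cannot change sign if $n\leq 3$ or if $p>[n/2]$, where $[\,\cdot\,]$ is the integer part. In that range a sense preserving homeomorphism has $J_f\geq 0$ a.e. For $n\geq4$, examples with a change of sign were found by Hencl and Vejnar \cite{HV} for $p=1$ and by Campbell, Hencl and Tengvall \cite{CHT} for all $p<[n/2]$. Partial results for $p=[n/2]$ are in \cite{GH1}.

Campbell, D'Onofrio and Hencl \cite{CDH} answered part b) positively for $n=4$ and $1\leq p<\frac32$, by a map which also satisfies the Lusin $(N)$ and $(N^{-1})$ conditions. Their proof starts from a bi-Lipschitz map constructed in \cite{CHT} and estimates the derivative of a threefold composition region by region. We give a much shorter proof which uses no result from these papers. It works without change in a larger range.

\begin{thm}\label{main}
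Let $n\geq4$ and $1\leq p<[n/2]$. There is a homeomorphism $f$ of $Q=[-1,1]^n$ onto itself such that $f\in W^{1,p}(Q,\rn)$, $f=\id$ on $\partial Q$ and $J_f<0$ a.e. Moreover, $f$ satisfies the Lusin $(N)$ and $(N^{-1})$ conditions.
\end{thm}

For $n=4$ this covers every $p<2$, as asked in the final remark of \cite{CDH}. The general case is listed as an open problem in \cite[Section 4]{H}. As in \cite{CDH}, we obtain an obstruction to approximation.

\begin{corollary}
The map $\tilde f(x)=f(x_1,\dots,x_{n-1},-x_n)$ has positive Jacobian a.e., but it is not a $W^{1,1}$ limit of diffeomorphisms with the same boundary values.
\end{corollary}

Indeed, such diffeomorphisms have negative Jacobians, and a subsequence of these Jacobians would converge to $J_{\tilde f}$ a.e.

\subsection{Outline of the construction and the origin of its ideas}
Let $n=4$ and let $R$ be the reflection in a hyperplane. We first build a homeomorphism $h$ which is the identity on $\partial Q$ and equals $R$ on a compact set $E$ of almost full measure. Take a Whitney triangulation of the complement of $E$ and let $\Gamma$ be the union of its edges. We separate the topology from the estimates by writing $h=H\circ\phi$.

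By general position, a homeomorphism $\Phi$ moves $E$ and the nearby part of $\Gamma$ into the mirror of $R$. The commutator $H=R\circ\Phi^{-1}\circ R\circ\Phi$ then equals $R$ on these sets. We never estimate $DH$ near $E$. Instead we choose afterwards a homeomorphism $\phi$ which squeezes each simplex so close to its edges that, for $p<2$, the energy of $H\circ\phi$ sees only the values of $H$ on $\Gamma$.

Then we insert small copies of $h$ into the set where the Jacobian is still positive, and repeat. On this set $Dh$ has almost rank one. Its first row is small in $L^p$, because $H$ can be made to preserve $x_1$. We rotate each new copy so that the only large direction of the previous derivative meets this small row. The energy of the unfinished part then decays geometrically.

Several ingredients have earlier sources. Making a fat Cantor set thin and then reflecting it by sliding along a direction of injective projection is the strategy of \cite{HV,CHT}. In topology such sliding goes back to Klee \cite{K}; see also Bing and Kister \cite{BK} on complexes in hyperplanes. Retractions onto skeleta are a standard tool for Sobolev maps between manifolds \cite{W,B}, and injective approximations of them appear in \cite[Section 8]{BPVS}. Iterating rotated copies of an anisotropic map is the idea of \cite{CDH}. What we add is the reflection of a Whitney skeleton together with $E$, which removes the need to estimate $DH$, and the use of low rank, which removes the restriction $p<\frac32$.

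\section{Preliminaries}

We fix $n$ and $p$ as in Theorem \ref{main} and set $k=[n/2]-1$, $m=n-k$. Thus
\begin{equation}\label{km}
p<k+1\qquad\text{and}\qquad m\geq k+2 .
\end{equation}
For the theorem of \cite{CDH} one can read $k=1$ and $m=3$ throughout.

We write $\rn=\er^k\times\er^m$ and denote by $\hat x$ the first $k$ coordinates of a point $x$, and likewise for maps. A map $F$ is \emph{vertical} if $\hat F(x)=\hat x$. By $R$ we denote the orthogonal reflection in $\Pi=\{x_n=0\}$. Cubes and simplices are closed, and $Q^\circ$ is the interior of $Q$. Constants $C$ depend only on $n$ and $p$. For a matrix $A$ we let $|A|$ be the operator norm and $d(A)$ the $(k+1)$-st largest singular value. Equivalently, $d(A)$ is the distance from $A$ to the matrices of rank at most $k$.

\subsection{Sobolev maps and homeomorphisms}
A map satisfies the condition $(N)$ if images of null sets are null, and $(N^{-1})$ if preimages of null sets are null. If homeomorphisms of a cube converge uniformly and so do their inverses, then the limit is a homeomorphism. If two Sobolev maps agree on a measurable set, then their derivatives agree a.e. on it. We use these facts without comment.

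\begin{lemma}\label{glue}
Let $\Omega\subset Q^\circ$ be open. If $u$ is continuous on $Q^\circ$, vanishes on $Q^\circ\setminus\Omega$ and belongs to $W^{1,p}(\Omega)$, then $u\in W^{1,p}(Q^\circ)$.
\end{lemma}

\begin{proof}
We may assume that $u$ is scalar. For $t>0$ the function $\sgn(u)(|u|-t)^+$ vanishes near $Q^\circ\setminus\Omega$, so it lies in $W^{1,p}(Q^\circ)$. As $t\to0$ these functions converge to $u$, and their gradients $\chi_{\{|u|>t\}}\nabla u$ converge in $L^p$.
\end{proof}

\subsection{Piecewise linear maps and triangulations}
A \emph{polyhedron} in an open set $\Omega$ is the union of a family of simplices in $\Omega$ which is locally finite in $\Omega$. A map on it is \emph{piecewise linear} (PL) if the family can be chosen so that the map is affine on each simplex. Triangulations are rectilinear and locally finite. Compositions of PL maps and inverses of PL homeomorphisms are PL. In particular, PL homeomorphisms are locally bi-Lipschitz. We need the following basic fact about subdivisions (see \cite[Chapters I and III]{Hu}).

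\begin{lemma}\label{subdivide}
Let $\Omega$ be an open subset of a Euclidean space and let $\theta$ be a PL map on a polyhedron $Y$ in $\Omega$. Then $\Omega$ has a triangulation in which $Y$ is a subcomplex, $\theta$ is affine on each simplex of $Y$, and every simplex $\sigma$ satisfies $\diam\sigma\leq\min\{1,\dist(\sigma,\partial\Omega)\}$.
\end{lemma}

We also need the usual Whitney triangulation, placed in general position.

\begin{lemma}\label{whitney}
Every bounded open set $\Omega\subset\rn$ has a triangulation such that
\begin{enumerate}
\item[$i)$] $\diam\sigma\leq\dist(\sigma,\partial\Omega)$ for each simplex $\sigma$,
\item[$ii)$] the barycentric coordinates of each $n$-simplex $\sigma$ have gradients bounded by $C/\diam\sigma$,
\item[$iii)$] the map $x\mapsto\hat x$ is injective on each $k$-simplex.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an orthonormal basis such that $x\mapsto \hat x$ is injective on every $k$-dimensional subspace spanned by vectors with rational coordinates in this basis. Each of these countably many conditions holds for almost every basis. Take the Whitney decomposition of $\Omega$ into cubes $K$ which are dyadic in this basis \cite[Chapter VI]{St}. Then $\diam K\leq\dist(K,\partial\Omega)$, and the sides of touching cubes differ by a factor of at most $4$.

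Call a face of a Whitney cube, of any dimension $0,\dots,n$, minimal if it contains no smaller such face of the same dimension. As the cubes are dyadic, the relative interiors of the minimal faces partition $\Omega$, and the boundary of a minimal face is a union of minimal faces. Triangulate the minimal faces in order of increasing dimension, joining the centre of each to the simplices in its boundary. This gives $i)$. In a cube of side $l$ all vertices lie on the dyadic grid of step $l/8$. Hence, up to similarity, the simplices come from a finite list depending only on $n$, which gives $ii)$. The vertices are rational, which gives $iii)$.
\end{proof}

\section{A Cantor type set and a mapping which makes it thin}\label{cantor}

\subsection{The basic map}
The goal of Sections \ref{cantor}--\ref{blockproof} is the following theorem. It is essential that $M$ does not depend on $\delta$.

\begin{thm}\label{block}
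There is $C_0=C_0(n,p)$ with the following property. For every $\epsilon>0$ there are $M>0$ and a compact set $E\subset Q^\circ$ with $\Ln(Q\setminus E)<\epsilon$ such that for every $\delta>0$ some homeomorphism $h\in W^{1,p}(Q,\rn)$ of $Q$ onto itself satisfies
\begin{enumerate}
\item[$i)$] $h=\id$ on $\partial Q$ and $h=R$ on $E$,
\item[$ii)$] $h$ satisfies $(N)$ and $(N^{-1})$, and it is a diffeomorphism on an open set $U\subset Q^\circ\setminus E$ of full measure in $Q\setminus E$,
\item[$iii)$] $\displaystyle\int_U|D\hat h|^p\leq C_0\epsilon$, \quad $\displaystyle\int_U|Dh|^p\leq M$ \quad and \quad $\displaystyle\int_U d(Dh)^p\leq\delta$.
\end{enumerate}
\end{thm}

\subsection{The set $E$}
In this section cubes have edges parallel to the axes. Take $a<1$ and put $I_0=[-a,a]^k$, $\B_0=\{[-a,a]^m\}$ and $P=[-a,a]^n$. We obtain $I_{j+1}$ by shrinking $I_j$ slightly about its centre. We obtain $\B_{j+1}$ by cutting every cube of $\B_j$ into $2^m$ equal cubes and shrinking each of these slightly about its centre. The resulting cubes are called its children. Set
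$$
E=\bigcap_{j=0}^\infty\ \bigcup_{B\in\B_j}I_j\times B\ \subset P^\circ .
$$
We choose $a$ and the shrinking factors so close to $1$ that $\Ln(Q\setminus E)<\epsilon$.

\subsection{Making $E$ thin}
For cubes $B,B^*\subset\er^m$, the \emph{standard map} of $I\times B$ onto $I\times B^*$ is the one of the form $(y,z)\mapsto(y,tz+b)$ with $t>0$.

\begin{lemma}\label{move}
Let $I\subset J^\circ$ be cubes in $\er^k$ and let $B\subset\er^m$ be a cube. Let $(B_i)_{i=1}^q$ and $(B_i^*)_{i=1}^q$ be two families of pairwise disjoint cubes in $B^\circ$. There is a vertical PL homeomorphism of $\rn$ which is the identity outside $J\times B$ and restricts to the standard map of $I\times B_i$ onto $I\times B_i^*$ for each $i$.
\end{lemma}

\begin{proof}
The existence of such a map is an equivalence relation on families. The space of families is connected, since we can make the cubes tiny and then, as $m\geq2$, move them past each other. So it suffices to treat $(B_i^*)$ close to a given $(B_i)$.

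Triangulate $J\times B$ so that the sets $I\times B_i$ are subcomplexes. At the vertices in $I\times B_i$ let $V$ be the standard map minus the identity, and at the other vertices let $V=0$. Extend $V$ affinely to the simplices and by zero outside $J\times B$. If the families are close enough, then $V$ is $\frac12$-Lipschitz and $\id+V$ is the required map.
\end{proof}

Let $\ell$ be the first coordinate axis of $\er^m$. Note that $\er^k\times\ell\subset\Pi$.

\begin{lemma}\label{thin}
There are a set $\C\subset\ell$ of zero length and a vertical homeomorphism $\Psi$ of $\rn$ such that $\Psi=\id$ outside $P$, $\Psi$ is PL on $\rn\setminus E$ and $\Psi(E)\subset\er^k\times\C$.
\end{lemma}

\begin{proof}
To each $B\in\B_j$ we assign a cube $B^*$ centred on $\ell$. We take $B^*=B$ for $j=0$. To the children of $B\in\B_{j-1}$ we assign disjoint cubes in the interior of $B^*$ of diameter at most $4^{-mj}$. Since $\B_j$ has $2^{mj}$ members, $\C=\bigcap_j\bigcup_{B\in\B_j}B^*$ is a subset of $\ell$ of zero length.

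Let $\Psi_0=\id$. Suppose that $\Psi_j$ is a vertical PL homeomorphism which is the standard map of $I_j\times B$ onto $I_j\times B^*$ for each $B\in\B_j$. Composing it with a map from Lemma \ref{move} in each $I_j\times B^*$, we get $\Psi_{j+1}$ with the same property for $j+1$. It equals $\Psi_j$ outside the sets $I_j\times B$, $B\in\B_j$. As the maps are vertical,
$$
|\Psi_{j+1}-\Psi_j|\leq\max_{B\in\B_j}\diam B^*\quad\text{and}\quad
|\Psi_{j+1}^{-1}-\Psi_j^{-1}|\leq\max_{B\in\B_j}\diam B .
$$
Both bounds are summable, so $\Psi=\lim\Psi_j$ is a homeomorphism. It maps each $I_j\times B$ into $I_j\times B^*$. Near any point outside $E$ the sequence is eventually constant, so $\Psi$ is PL there.
\end{proof}

\section{A mapping which reflects $E$ and a skeleton}

From now on $\Omega=Q^\circ\setminus E$, $\T$ is the triangulation of $\Omega$ from Lemma \ref{whitney}, and $\Gamma$ is the union of its $k$-simplices. The set $X=E\cup(\Gamma\cap P)$ is compact.

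\begin{prop}\label{reflect}
There is a vertical homeomorphism $H$ of $\rn$ such that $H=\id$ outside $Q^\circ$, $H$ is PL on $\rn\setminus E$ and $H=R$ on $X$.
\end{prop}

\begin{proof}
Put $E^*=\Psi(E)\subset\Pi$ and $X^*=\Psi(X)$. Then $X^*\setminus E^*$ is a polyhedron in $\rn\setminus E^*$. Since $\Psi$ is vertical, Lemma \ref{whitney} $iii)$ shows that this polyhedron is covered by the graphs of countably many affine maps $\gamma_i:\er^k\to\er^m$.

\step{1}{An injective projection}
If a vector $(0,w)\in\er^k\times\er^m$ is parallel to a segment joining two distinct points of $X^*$, then $w\in\ell$ or
$$
w=t\bigl(\gamma_i(y)-\gamma_j(y)\bigr)\qquad\text{or}\qquad w=t\bigl(\gamma_i(y)-c\bigr)
$$
for some $i,j$ and some $t\in\er$, $y\in\er^k$, $c\in\C$. For fixed indices, the first formula describes a smooth image of $\er^{k+1}$. The second describes a smooth image of $\er^{k+1}\times\C$, which is a null subset of $\er^{k+1}\times\ell\cong\er^{k+2}$. As $m\geq k+2$, all these $w$ form a null set in $\er^m$. We can therefore fix a vector $e=(0,w)$ with last coordinate $1$ such that the projection
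$$
\pi:\rn\to\Pi,\qquad\pi(x)=x-x_ne,
$$
is injective on $X^*$.

\step{2}{The height function}
Define $\theta$ on $\pi(X^*)$ by $\theta(\pi(x))=x_n$ for $x\in X^*$. By compactness, $\pi$ is a homeomorphism of $X^*$ onto its image, and it fixes $E^*$. Thus $\theta$ is continuous, vanishes on $E^*$, and is PL on $Y=\pi(X^*\setminus E^*)$, which is a polyhedron in $\Pi\setminus E^*$.

Triangulate $\Pi\setminus E^*$ by Lemma \ref{subdivide}. Put $\theta=0$ at the vertices outside $Y$ and extend $\theta$ affinely to each simplex. The extension has compact support and is PL on $\Pi\setminus E^*$. It is also continuous at $E^*$. Indeed, if a point approaches $E^*$, then so do the vertices of its simplex, and the values of $\theta$ at these vertices tend to $0$.

\step{3}{Sliding $X^*$ into $\Pi$}
For $t,c\in\er$ let $T(t,c)$ be the median of the three numbers
$$
t,\qquad \tfrac12(t-c),\qquad 2(t-c).
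$$
The function $T$ is PL and strictly increasing in $t$. Further, $T(c,c)=0$, and $T(t,c)=t$ if $|t|\geq2|c|$. Hence
$$
\Theta(z+te)=z+T\bigl(t,\theta(z)\bigr)e,\qquad z\in\Pi,\ t\in\er,
$$
is a vertical homeomorphism of $\rn$. It is the identity on $E^*$ and outside a compact set, and $\Theta(X^*)\subset\Pi$. It is PL near $z+te$ if $z\notin E^*$. If $z\in E^*$ and $t\neq0$, then $|t|>2|\theta(z)|$ and so $\Theta=\id$ near $z+te$. Thus $\Theta$ is PL on $\rn\setminus E^*$.

\step{4}{The commutator}
Set $\Phi=\Theta\circ\Psi$ and
$$
H_0=R\circ\Phi^{-1}\circ R\circ\Phi .
$$
Since $R$ fixes each point of $\Phi(X)\subset\Pi$, we have $H_0=R$ on $X$. Since $R$ preserves the complement of $\Phi(E)=E^*$, the map $H_0$ is PL on $\rn\setminus E$. It is vertical and equals the identity outside some cube $(-b,b)^n$ with $b\geq1$.

Finally, let $\xi$ be an increasing PL bijection of $\er$ with $\xi=\id$ on $[-a,a]$ and $\xi(\pm b)=\pm1$. The map $\Xi(x)=(\xi(x_1),\dots,\xi(x_n))$ is the identity on $P\supset X\cup R(X)$, so $H=\Xi\circ H_0\circ\Xi^{-1}$ has all the required properties.
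\end{proof}

\section{The squeezing mapping and its derivative}

\subsection{Squeezing towards the skeleton}
For a vertex $v$ of $\T$ let $\lambda_v:\Omega\to[0,1]$ be its barycentric coordinate, which vanishes on simplices not containing $v$. Let $\lambda_*(x)$ be the $(k+2)$-nd largest of the numbers $\lambda_v(x)$, counted with multiplicity. Given weights $\tau=(\tau_v)$ in $[0,1]$, we define
\begin{equation}\label{defphi}
\mu_v=(\lambda_v-\lambda_*)^++\tau_v\min\{\lambda_v,\lambda_*\},\qquad
\phi_\tau=\frac{\sum_v\mu_v\,v}{\sum_v\mu_v}.
\end{equation}
The denominator is at least $s=\sum_v(\lambda_v-\lambda_*)^+$. We write $r$ for the map $\phi_\tau$ with all weights zero. It is defined on $\{s>0\}$ and takes values in $\Gamma$, because at most $k+1$ of the $\lambda_v$ exceed $\lambda_*$.

For an $n$-simplex $\sigma\in\T$ let $\sigma'$ be the set of its interior points whose $n+1$ barycentric coordinates are distinct. This set is open and has full measure in $\sigma$. On $\sigma'$ we have $s>0$, and $\phi_\tau(x)$ is a smooth function of $x$ and of the weights at the vertices of $\sigma$. Therefore $Dr$ has rank at most $k$ on $\sigma'$, and
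\begin{equation}\label{pointwise}
\phi_\tau\to r\quad\text{and}\quad D\phi_\tau\to Dr\quad\text{pointwise on $\sigma'$ as }\max_{v\in\sigma}\tau_v\to0 .
\end{equation}

\begin{lemma}\label{squeeze}
Let $\sigma\in\T$ be an $n$-simplex.
\begin{enumerate}
\item[$i)$] If all weights are positive, then $\phi_\tau$ is a bi-Lipschitz map of $\sigma$ onto itself which maps each face onto itself.
\item[$ii)$] For all weights $|D\phi_\tau|\leq C/s$ on $\sigma'$, and $\int_\sigma s^{-p}\leq C\Ln(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\lambda\mapsto\mu$ in \eqref{defphi} as a map of $[0,\infty)^{n+1}$ into itself. The differences $\mu_v/\tau_v-\lambda_*$ and $\lambda_v-\lambda_*$ have the same sign. So this map is a bijection with inverse
$$
\lambda_v=(\mu_v-\tau_vt)^++\min\{\mu_v/\tau_v,t\},
$$
where $t$ is the $(k+2)$-nd largest of the numbers $\mu_v/\tau_v$. Both maps are Lipschitz and positively homogeneous, and $\mu_v=0$ exactly when $\lambda_v=0$. Normalizing the sum of the coordinates gives $i)$.

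On $\sigma'$ we have
$$
D\phi_\tau=\frac{\sum_{v\in\sigma}(v-\phi_\tau)\otimes\nabla\mu_v}{\sum_{v\in\sigma}\mu_v}.
$$
Here $|v-\phi_\tau|\leq\diam\sigma$, and $|\nabla\mu_v|\leq C/\diam\sigma$ by Lemma \ref{whitney} $ii)$. Hence $|D\phi_\tau|\leq C/s$. If $s(x)<t$, then the $k+2$ largest barycentric coordinates of $x$ differ by less than $t$. For each choice of $k+2$ vertices this confines $k+1$ independent affine functions to $(-t,t)$. Passing to the standard simplex, we get
$$
\Ln(\sigma\cap\{s<t\})\leq Ct^{k+1}\Ln(\sigma).
$$
As $p<k+1$, the integral estimate follows.
\end{proof}

\subsection{The derivative of the composition}
Let $H$ be the map from Proposition \ref{reflect}. Then $H\circ r$ is locally Lipschitz on each $\sigma'$, so $G=D(H\circ r)$ is defined a.e. in $\Omega$.

\begin{lemma}\label{composition}
We have $G\in L^p(\Omega)$ and $d(G)=0$ a.e. For every $\delta>0$ there are positive weights $\tau$ such that
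\begin{equation}\label{close}
\int_\Omega|D(H\circ\phi_\tau)-G|^p\leq\delta .
\end{equation}
\end{lemma}

\begin{proof}
On $r^{-1}(P)$ we have $H\circ r=R\circ r$, so $|G|=|Dr|$ a.e. there. The compact set $Q\setminus P^\circ$ misses $E$, so $H$ is locally $L$-Lipschitz on $Q^\circ\setminus P$ for a single $L\geq1$. Thus $|G|\leq L|Dr|$ a.e. in $\Omega$, and $G\in L^p(\Omega)$ by Lemma \ref{squeeze} $ii)$.

Fix an $n$-simplex $\sigma\in\T$. Write it as a finite union of $n$-simplices $\Delta_i$ on which $H$ is affine, with derivatives $A_i$. For a.e. $x\in\sigma'$,
\begin{equation}\label{chain}
G(x)=A_iDr(x)\quad\text{for every $i$ with }r(x)\in\Delta_i .
\end{equation}
In particular $d(G)=0$ a.e. The same reasoning applies to $\phi_\tau$ and gives
$$
|D(H\circ\phi_\tau)(x)-G(x)|\leq u_\tau(x):=\max_{i:\ \phi_\tau(x)\in\Delta_i}|A_iD\phi_\tau(x)-G(x)|
$$
for a.e. $x\in\sigma'$. Fix $x$ satisfying \eqref{chain} and let $\max_{v\in\sigma}\tau_v\to0$. The $\Delta_i$ are closed, so by \eqref{pointwise} every $\Delta_i$ containing $\phi_\tau(x)$ eventually contains $r(x)$. Then \eqref{pointwise} and \eqref{chain} give $u_\tau(x)\to0$. Moreover $u_\tau\leq C\max_i|A_i|/s\in L^p(\sigma)$. By dominated convergence there is $t_\sigma\in(0,1]$ such that
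$$
\int_\sigma u_\tau^p\leq\delta\,\frac{\Ln(\sigma)}{\Ln(\Omega)}\qquad\text{whenever }\max_{v\in\sigma}\tau_v\leq t_\sigma .
$$
Each vertex lies in finitely many simplices. Put $\tau_v=\min_{\sigma\ni v}t_\sigma$ and sum over $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{block}}\label{blockproof}

The objects $E$, $\T$, $H$ and $G$ were chosen in terms of $\epsilon$ alone. Set $M=2^p(1+\int_\Omega|G|^p)$. Given $\delta$, which we may assume to be at most $1$, take $\tau$ from Lemma \ref{composition}. By Lemma \ref{squeeze} $i)$, $\phi=\phi_\tau$ is a locally bi-Lipschitz homeomorphism of $\Omega$. By Lemma \ref{whitney} $i)$ it satisfies $|\phi(x)-x|\leq\dist(x,\partial\Omega)$. Hence it extends to a homeomorphism of $Q$ which is the identity on $E\cup\partial Q$. We define
$$
h=H\circ\phi .
$$

Claim $i)$ follows from Proposition \ref{reflect}. The map $h$ is an isometry on $E$ and on $\partial Q$ and is locally bi-Lipschitz on $\Omega$, so it satisfies $(N)$ and $(N^{-1})$. Let $U$ be the set of $x\in\bigcup_\sigma\sigma'$ such that $H$ is affine near $\phi(x)$. It is open and has full measure in $\Omega$. On $U$ the map $h$ is smooth, injective and locally bi-Lipschitz, hence a diffeomorphism. This proves $ii)$.

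Since $H$ is vertical, $\hat h=\hat\phi$, and Lemma \ref{squeeze} $ii)$ gives
$$
\int_U|D\hat h|^p\leq\int_\Omega|D\phi|^p\leq C_0\Ln(\Omega)\leq C_0\epsilon .
$$
The other two estimates in $iii)$ follow from \eqref{close}, as $d(Dh)\leq|Dh-G|$ a.e. Finally, Lemma \ref{glue} applied to $h-R$ shows that $h\in W^{1,p}(Q,\rn)$.
\qed

\section{Proof of Theorem \ref{main}}

\subsection{An energy which decreases under composition}
We fix the parameters in Theorem \ref{block} in the following order. First choose $\epsilon\leq1$ with $2^pC_0\epsilon\leq\frac12$, which determines $E$ and $M$. Then put $\Lambda=2^pM$ and $\delta=1/(2\Lambda)$, which determines $h$ and $U$. For an $n\times n$ matrix $A$ define
$$
W(A)=1+|\det A|+|A|^p+\Lambda\,d(A)^p .
$$
The function $W$ is continuous and does not change when $A$ is multiplied by an orthogonal matrix.

\begin{lemma}\label{contract}
For every matrix $A$ there is an orthogonal matrix $O$ such that
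$$
\int_UW\bigl(AO\,Dh(y)\bigr)\,dy\leq W(A).
$$
\end{lemma}

\begin{proof}
Let the columns of $O$ be orthonormal eigenvectors of $A^TA$, in order of decreasing eigenvalues. Then $|AOz|\leq|A||\hat z|+d(A)|z|$ for $z\in\rn$, so
$$
|AO\,Dh|\leq|A||D\hat h|+d(A)|Dh| .
$$
Also $d(AO\,Dh)\leq|A|\,d(Dh)$, and $\int_U|J_h|=\Ln(h(U))\leq\Ln(Q\setminus R(E))<\epsilon$. By Theorem \ref{block} $iii)$ the integral is therefore at most
\[
\epsilon+\epsilon|\det A|+2^p\bigl(C_0\epsilon|A|^p+M\,d(A)^p\bigr)+\Lambda\delta|A|^p\leq W(A).\qedhere
\]
\end{proof}

\subsection{The iteration}
We construct homeomorphisms $f_j\in W^{1,p}(Q,\rn)$ of $Q$ onto itself and open sets $U_0\supset U_1\supset\dots$ such that $f_j=\id$ on $\partial Q$, $f_j$ satisfies $(N)$ and $(N^{-1})$, $f_j$ is a diffeomorphism on $U_j$, and
\begin{equation}\label{decay}
\omega_j:=\int_{U_j}W(Df_j)\leq2^{-j}\omega_0 .
\end{equation}
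Such an $f_j$ has degree $1$, so $J_{f_j}>0$ on $U_j$. We start with $f_0=\id$ and $U_0=Q^\circ$.

\step{1}{Choice of cubes}
Let $f_j$ and $U_j$ be given. For $c\in U_j$ take $O$ from Lemma \ref{contract} for $A=Df_j(c)$. Let $S(y)=c+\rho Oy$, with $\rho>0$ so small that $S(Q)\subset U_j$. As $\rho\to0$,
\begin{align*}
\rho^{-n}\int_{S(U)}W\bigl(D(f_j\circ S\circ h\circ S^{-1})\bigr)
&=\int_UW\bigl(Df_j(S(h(y)))\,O\,Dh(y)\bigr)\,dy\\
&\to\int_UW(AO\,Dh)\leq W(A).
\end{align*}
Here we used that $Df_j$ is continuous at $c$ and that the integrand is dominated by a multiple of $1+|J_h|+|Dh|^p$. On the other hand, $\rho^{-n}\int_{S(Q)}W(Df_j)\to2^nW(A)$. So for all small $\rho$ we have
\begin{equation}\label{half}
\int_{S(U)}W\bigl(D(f_j\circ S\circ h\circ S^{-1})\bigr)\leq\frac12\int_{S(Q)}W(Df_j),
\end{equation}
and both $S(Q)$ and $f_j(S(Q))$ have diameter at most $2^{-j}$. The Vitali covering theorem holds for cubes of arbitrary orientation \cite[Chapter IV, \S3]{Sa}. Thus countably many pairwise disjoint cubes $S_i(Q)\subset U_j$ with these properties cover almost all of $U_j$.

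\step{2}{The next map}
Let $g_j=S_i\circ h\circ S_i^{-1}$ on $S_i(Q)$ and $g_j=\id$ elsewhere in $Q$. This is a homeomorphism, because $h=\id$ on $\partial Q$ and only finitely many of the cubes exceed any given size. It satisfies $(N)$ and $(N^{-1})$. Set
$$
f_{j+1}=f_j\circ g_j,\qquad U_{j+1}=\bigcup_iS_i(U),\qquad E_j=\bigcup_iS_i(E).
$$
Up to a null set, $U_j$ is the disjoint union of $U_{j+1}$ and $E_j$. The map $f_{j+1}$ is a diffeomorphism on $U_{j+1}$, and summing \eqref{half} gives $\omega_{j+1}\leq\frac12\omega_j$. Moreover,
\begin{equation}\label{flip}
f_{j+1}=f_j\circ(S_i\circ R\circ S_i^{-1})\quad\text{on }S_i(E),
\end{equation}
where the map in brackets is a reflection of the cube $S_i(Q)$ onto itself.

Since $f_j$ is $C^1$ near $S_i(Q)$, the map $f_{j+1}$ is of class $W^{1,p}$ in each of these cubes. By \eqref{flip},
$$
\sum_i\int_{S_i(Q)}|Df_{j+1}|^p\leq\int_{U_j}|Df_j|^p+\int_{U_{j+1}}|Df_{j+1}|^p\leq2\omega_j .
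$$
We apply Lemma \ref{glue} to $f_{j+1}-f_j$ and the open set $\bigcup_iS_i(Q^\circ)$. It shows that $f_{j+1}\in W^{1,p}(Q,\rn)$ and
\begin{equation}\label{cauchy}
\|Df_{j+1}-Df_j\|_{L^p(Q)}\leq3\,\omega_j^{1/p}.
\end{equation}
This completes the induction.

\step{3}{The limit}
By the choice of the cubes, $|f_{j+1}-f_j|\leq2^{-j}$ and $|f_{j+1}^{-1}-f_j^{-1}|\leq2^{-j}$. Hence $f_j$ converge uniformly to a homeomorphism $f$ of $Q$ with $f=\id$ on $\partial Q$. By \eqref{decay} and \eqref{cauchy} they also converge in $W^{1,p}$.

We have $f=f_j$ outside $U_j$, and therefore $f(U_j)=f_j(U_j)$. The first two terms of $W$ give
\begin{equation}\label{small}
\Ln(U_j)+\Ln(f_j(U_j))\leq\omega_j\to0 .
\end{equation}
In particular, the sets $E_j$ cover almost all of $Q$. On $E_j$ we have $f=f_{j+1}$, so \eqref{flip} and $J_{f_j}>0$ on $U_j$ show that $J_f<0$ a.e. on $E_j$. Thus $J_f<0$ a.e. in $Q$.

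Finally, let $Z\subset Q$ be a null set. For every $j$,
$$
f(Z)\subset f_j(Z)\cup f_j(U_j)\qquad\text{and}\qquad f^{-1}(Z)\subset f_j^{-1}(Z)\cup U_j .
$$
The sets $f_j(Z)$ and $f_j^{-1}(Z)$ are null, so by \eqref{small} $f$ satisfies $(N)$ and $(N^{-1})$.
\qed

\begin{remark}
The two inequalities in \eqref{km} explain the exponent $[n/2]$. Squeezing onto the $k$-skeleton has finite energy when $p<k+1$, and the skeleton can be moved into a hyperplane when $n\geq2k+2$. For $p=k+1$ the function $s^{-p}$ is not integrable, so the construction says nothing about the limiting case $p=[n/2]$.
\end{remark}

\end{document}
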